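\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\mathtt a}
\newcommand{\lc}{\mathtt c}
\newcommand{\lz}{\mathtt z}
\newcommand{\lb}{\texttt{[}}
\newcommand{\rb}{\texttt{]}}

\begin{document}

\begin{center}
{\large HYPERBOLICITY OF VIRTUAL AUTOMORPHISMS\\ OF SURFACE GROUPS IS UNDECIDABLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An automorphism of a closed surface group is hyperbolic if and only if it is atoroidal, and there is an algorithm which recognizes such automorphisms. We show that both statements fail for isomorphisms between finite index subgroups. No algorithm decides whether such an isomorphism is hyperbolic, even when it is known to be atoroidal, and no algorithm decides whether it is atoroidal.
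\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be the fundamental group of a closed oriented hyperbolic surface. By Thurston's classification \cite{Thurston}, an automorphism of $\pi$ with no nontrivial periodic conjugacy class is pseudo-Anosov. Some power of it then doubles the length of every closed geodesic, either forward or backward in time, and this makes the mapping torus group hyperbolic \cite{BF}. Bestvina and Handel \cite{BH} gave an algorithm which decides whether an automorphism is of this kind.

A \emph{virtual automorphism} of $\pi$ is an isomorphism $\phi:A\to B$ between finite index subgroups. It is specified by a finite list of generators of $A$ and their images. Up to restriction, the virtual automorphisms form the abstract commensurator of $\pi$, which is the baseleaf preserving mapping class group of the universal hyperbolic solenoid \cite{Odden}. We shall answer the question whether Thurston's dichotomy and its algorithm extend to this group.

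Let $\|g\|$ be the length of the closed geodesic representing $g\in\pi$. We call $\phi$ \emph{hyperbolic} if there is $n\geq1$ such that
\[
\max\{\|\phi^n(g)\|,\|\phi^{-n}(g)\|\}\geq 2\|g\|
\]
whenever the left side is defined. We call $\phi$ \emph{toroidal} if every finite index subgroup $\pi'<\pi$ contains some $g\neq1$ which is conjugate in $\pi'$ to $\phi^n(g)$ for some $n\geq1$, and \emph{atoroidal} otherwise. For an automorphism, both ``hyperbolic'' and ``atoroidal'' mean pseudo-Anosov. Our main result is the following.

\begin{theorem}\label{main}
There is no algorithm which decides whether a given virtual automorphism of $\pi$ is hyperbolic. More precisely, from a Turing machine $M$ one can compute an atoroidal virtual automorphism of $\pi$ which is hyperbolic if and only if $M$ halts.
\end{theorem}

The other side of the dichotomy cannot be recognized either.

\begin{theorem}\label{second}
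From a Turing machine $M$ one can compute a virtual automorphism of $\pi$ which is toroidal if and only if $M$ halts.
\end{theorem}

By contrast, Bou-Rabee and Studenmund \cite{BS} showed that finitely generated subgroups of the abstract commensurator have solvable word problem. The closest negative result we know is due to Carvalho \cite{Carvalho}. He proved that the Post correspondence problem for free groups is undecidable, even if one of the two homomorphisms is injective, and applied this to fixed points of virtual endomorphisms. In our setting both homomorphisms must be induced by coverings of closed surfaces, and all powers of $\phi$ must be controlled at once.

A virtual automorphism is given by two finite coverings $p,q:S\to F$. We shall build them so that $\phi$ runs a computation on the curves of a subsurface $Y\subset S$, and then compose $q$ with a high power of a multitwist supported outside $Y$. Forcing lengths to flare by regluing with high powers of independent homeomorphisms is a technique of Mosher \cite{Mosher}, extended to covering maps by Min \cite{Min}. Here the power must be chosen without knowing the outcome of the computation. This is possible because the intersection numbers with the twisting curves satisfy a convexity inequality which does not involve $Y$.

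Inside $Y$ we must control every curve, including those which encode nothing. We use a clock which forces the computation to be restarted with longer and longer time limits, an idea going back to Hooper \cite{Hooper}. Recording the history of a computation, and then running it backwards, is due to Bennett \cite{Bennett}.

Here are two applications. First, there is an atoroidal virtual automorphism which is not hyperbolic. Second, it is undecidable whether the plane bundle over the line determined by $\phi$ is Gromov hyperbolic.

\emph{Problems.} Our theorems concern the powers of $\phi$. Word hyperbolicity of the HNN extension of $\pi$ along $\phi$ is a stronger condition, and we do not treat it. Is it decidable?

Is the conjugacy problem solvable in the abstract commensurator of $\pi$?

\section{Preliminaries}

\noindent\textbf{Virtual automorphisms and chains}

Let $\phi:A\to B$ be a virtual automorphism. The elements $g$ such that $\phi^j(g)$ is defined and lies in $A$ for all $|j|\leq n$ form a finite index subgroup $A_n$. Write $a_j(g)=\|\phi^j(g)\|$. Our inequalities are homogeneous, so we may always replace $g$ by a power lying in $A_n$. In particular, being hyperbolic and being toroidal are unchanged if we restrict $\phi$, or replace $\pi$ by a finite index subgroup.

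If $\lambda>1$ and $\max\{a_n,a_{-n}\}\geq\lambda a_0$ for all $g$, then induction on $k$ gives
\begin{equation}\label{iterate}
\max\{a_{kn},a_{-kn}\}\geq\lambda^k a_0 .
\end{equation}
The same is true for any comparable homogeneous length, so hyperbolicity does not depend on the metric.

Suppose $\phi=q_*p_*^{-1}$ for based coverings $p,q:S\to F$, and identify $\pi_1(S)$ with $A$ by $p_*$. A \emph{chain} is a sequence of nontrivial free homotopy classes $\gamma_j$ in $S$ such that $q(\gamma_j)$ is freely homotopic to $p(\gamma_{j+1})$. Every orbit $(\phi^j(g))$ in $A\setminus\{1\}$ gives a chain.

\bigskip
\noindent\textbf{Lines, laminations and currents} (See \cite{Bonahon}, \cite{CB}, \cite{SuS}.)

A \emph{line} in a closed hyperbolic surface is a complete geodesic, that is, an orbit of pairs of points at infinity. Lines, their crossings and their images under coverings are independent of the metric. A line \emph{lies in} an essential subsurface if it does so when the boundary is made geodesic. A line is \emph{carried} by a finitely generated subgroup $K$ if some lift has both end points in the limit set of $K$. We use the following facts.

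\emph{Fact 1.} The lines carried by $K$ form a compact subset of the unit tangent bundle. The intersection of two finitely generated subgroups is finitely generated, and its limit set is the intersection of their limit sets.

\emph{Fact 2.} Let $\psi$ be a pseudo-Anosov homeomorphism of a compact surface $Z$, with attracting lamination $\Lambda$. Every leaf is dense in $\Lambda$, and the complementary regions are ideal polygons and crowns. If $\alpha$ is a nonperipheral multicurve, every Hausdorff limit of the geodesic representatives of $\psi^k(\alpha)$, as $k\to\infty$, contains $\Lambda$.

\emph{Fact 3.} On a closed surface, length in any hyperbolic metric and intersection number with any multicurve $\beta$ extend to continuous linear functions of geodesic currents. The currents of length one form a compact set. If $i(\mu,\beta)=0$, then no line in the support of $\mu$ crosses $\beta$.

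\bigskip
\noindent\textbf{Collatz programs} (See \cite{Conway}, \cite{Minsky}.)

A \emph{program} consists of positive integers $P$ and $n_0$, a nonempty set $D\subset\{0,\dots,P-1\}$, and integers $s_r,t_r\geq0$ for $r\in D$. It defines a partial function
\[
f(Pk+r)=s_rk+t_r\qquad(r\in D).
\]
The program \emph{halts} if some iterate $f^h(n_0)$ has residue outside $D$.

From a Turing machine one can compute a program which halts exactly when the machine does. Indeed, first pass to a register machine. Assign distinct primes to its instructions and registers, and let $P$ be their product. Encode a configuration by the prime of the current instruction, multiplied by the register primes raised to the contents of the registers. One step multiplies this number $n$ by a fraction which depends only on $n\bmod P$, and whose denominator divides $\gcd(n,P)$. This has the required form.

\section{Main Theorem}

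We first show that a system of rewriting rules can be realized by a virtual automorphism. Then we construct the system needed for Theorem \ref{main}.

\subsection{Two lemmas on curves}

The first lemma is a version of the usual twist inequality \cite{Ivanov}, for curves which need not be simple.

\begin{lemma}\label{twist}
Let $\alpha,\beta^-,\beta^+$ be multicurves on a closed hyperbolic surface, such that every component of $\alpha$ crosses both $\beta^-$ and $\beta^+$. Let $T$ be a product of powers of the Dehn twists about the components of $\alpha$, with all exponents at least $i(\beta^-,\beta^+)+15$. Then every closed curve $\gamma$ satisfies
\[
i(\gamma,\beta^-)+i(T\gamma,\beta^+)\geq4\,i(\gamma,\alpha).
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is primitive. Intersection numbers count orbits of crossing pairs of lifts to the universal cover.

Let $a$ be a lift of a component of $\alpha$, and let $g$ generate its stabilizer. The end points of $a$ cut the circle into two arcs. Identify each arc with $\mathbb R$ so that $g$ acts by $x\mapsto x+1$. Any other lift of $\alpha$ cuts off an interval of length at most $1$, since it does not cross its translate by $g$. For a geodesic $\ell$ crossing $a$, let $\ell_-,\ell_+$ be its end points in the two arcs, and put $\tau(\ell)=\ell_+-\ell_-$.

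If $b$ also crosses $a$, then $g^kb$ crosses $\ell$ exactly when $k$ lies strictly between $\ell_--b_-$ and $\ell_+-b_+$. Discard the least and the greatest such $k$. For the remaining $k$, the end points of $\ell$ and $g^kb$ differ by more than $1$ in both arcs. Hence there are at least $|\tau(\ell)-\tau(b)|-3$ crossing pairs $(\ell,g^kb)$ for which $a$ is the \emph{only} lift of $\alpha$ crossing both geodesics. By this uniqueness, these pairs lie in distinct orbits, and pairs obtained from different orbits of $(\ell,a)$ also lie in distinct orbits.

Choose lifts $b^\pm$ of $\beta^\pm$ crossing $a$. The previous paragraph gives
\[
|\tau(b^-)-\tau(b^+)|\leq i(\beta^-,\beta^+)+3.
\]
Let $n$ be the exponent of $T$ at $a$. Let $\widetilde T$ be the lift of $T$ which fixes the complementary piece adjacent to $a$ on the negative side. It preserves each interval cut off by another boundary line of that piece, so it moves the points of the negative arc by at most $1$. Likewise, on the positive arc it is within $1$ of a translation by $\pm n$. So $|\tau(\widetilde T\ell)-\tau(\ell)|\geq n-2$.

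Therefore a crossing $(\ell,a)$ of $\gamma$ with $\alpha$ contributes at least
\[
|\tau(\ell)-\tau(b^-)|+|\tau(\widetilde T\ell)-\tau(b^+)|-6\geq n-i(\beta^-,\beta^+)-11\geq4
\]
to the left side of the inequality.
\end{proof}

In the next lemma, $S=Y\cup Z$ is a closed surface cut into two essential subsurfaces. Every component of $Y$ has negative Euler characteristic, and $Z$ is connected of positive genus. Let $\psi$ be a pseudo-Anosov homeomorphism of $Z$, extended by the identity on $Y$, and let $\alpha$ be a nonempty multicurve of nonperipheral curves in $Z$.

\begin{lemma}\label{generic}
Let $p:S\to F$ be a finite covering. Let $K_1,\dots,K_m$ be finitely generated subgroups of $\pi_1(F)$, none containing a conjugate of a finite index subgroup of $p_*\pi_1(Z)$. Then the following holds for all large $k$. If a line $\ell$ does not cross $\psi^k(\alpha)$, and $p(\ell)$ is carried by some $K_i$, then $\ell$ lies in $Y$.
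\end{lemma}

\begin{proof}
Give $S$ the pullback metric and make $\partial Z$ geodesic. Suppose there are counterexamples $\ell_k$ for infinitely many $k$, with $i$ fixed. Each $\ell_k$ meets the interior of $Z$, so it has a point in $Z$ outside a fixed collar of $\partial Z$. A subsequence converges to a line $\ell$ which meets the interior of $Z$. By Facts 1 and 2, $p(\ell)$ is carried by $K_i$, and $\ell$ does not cross the attracting lamination $\Lambda$.

So $\ell$ is a leaf of $\Lambda$, or one of its ends runs into a spike of a complementary region. In both cases the closure of $\ell$ contains a leaf, whose image is then carried by $K_i$. By Fact 1, this leaf is carried by a finitely generated subgroup $H<\pi_1(Z)$ such that $p_*(H)$ lies in a conjugate of $K_i$.

We finish as in \cite{ScS}. By \cite{Scott}, $H$ is the fundamental group of a subsurface of a finite cover $Z'$ of $Z$. A power of $\psi$ lifts to a pseudo-Anosov homeomorphism of $Z'$, and the subsurface contains a leaf of its attracting lamination. By Fact 2 the subsurface is all of $Z'$. Thus $H$ has finite index in $\pi_1(Z)$, a contradiction.
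\end{proof}

\subsection{Realizing a system of rules}

Let $E=\{0,1,\la,\lc,\lz,\lb,\rb\}$ be an ordered alphabet, and let $\overline E$ be a second copy with the same order. Let $R$ be the rose on $E\sqcup\overline E$. Draw its vertex in the plane with the outgoing edges on the right and the incoming edges on the left, both arranged from top to bottom in alphabetical order. This makes $R$, and every graph $U$ immersed in $R$, a ribbon graph. Let $N(U)$ denote the corresponding oriented surface.

An \emph{automaton} is a finite directed graph labelled by $E$, in which distinct edges with the same label have distinct origins and distinct terminal vertices. Thus it immerses in $R$. We require each component to have negative Euler characteristic. A \emph{rule} is an automaton in which each edge $e$ also has an \emph{output} $o(e)$, a possibly empty positive word in $E$.

A \emph{system} consists of finitely many rules, finitely many automata called \emph{bridges}, finitely many automata called \emph{returns}, and an integer $L\geq8+\max|o(e)|$. We make two assumptions:
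\begin{enumerate}
\item[(S1)] some rule has a vertex with loops labelled $0$ and $1$, both with empty output;
\item[(S2)] no return contains a directed cycle labelled by a power of $0$.
\end{enumerate}

Fix an order preserving injection $\kappa:E\to\{0,1\}^3$, for the lexicographic order. For an edge $e$ of a rule, with label $x$, put
\[
\omega(e)=\kappa(x)\;1\;o(e)\;0\cdots0\;\kappa(x)^{\mathrm{rev}},
\]
where $\mathrm{rev}$ reverses the order of the letters, and the padding makes the length equal to $L$.

Given a rule $\Gamma$, replace each edge $e$ by a path labelled $\omega(e)$ and fold \cite{Stallings}. Since $\kappa$ is injective, only the first three and the last three edges of these paths are affected, and they form a tree around each old vertex. Call the resulting immersed graph $\Gamma^\omega$. Collapsing the trees gives back $\Gamma$, subdivided, with its own ribbon structure, because $\kappa$ preserves order. So there is an orientation preserving homeomorphism $N(\Gamma)\to N(\Gamma^\omega)$ inducing $e\mapsto\omega(e)$.

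A bar over a graph means that it is relabelled by $\overline E$. The system gives the following pairs of graphs immersed in $R$:
\[
\begin{array}{ll}
(\Gamma,\Gamma^\omega)\ \text{ and }\ (\overline{\Gamma^\omega},\overline\Gamma)&\text{for each rule }\Gamma,\\
(\Gamma,\overline\Gamma)&\text{for each bridge }\Gamma,\\
(\overline\Gamma,\Gamma)&\text{for each return }\Gamma.
\end{array}
\]
Let $U$ be the disjoint union of the first entries and $V$ that of the second entries. We have an orientation preserving homeomorphism $N(U)\to N(V)$.

A \emph{step} takes the reduced cyclic word of a nontrivial loop in $U$ to the reduced cyclic word of the corresponding loop in $V$. According to the pair used, it is an \emph{up}, \emph{down}, \emph{bridge} or \emph{return} step. A \emph{run} is a sequence of consecutive steps. The middle $L-6$ letters of $\omega(e)$ never cancel. Hence an up step at least doubles the length of the cyclic word, and a down step at least halves it.

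\begin{proposition}\label{realize}
From a system one can compute a closed surface $F\supset R$ with $\pi_1(F)$ of finite index in $\pi$, based coverings $p,q:S\to F$, a subsurface $Y\subset S$ and a multicurve $\alpha\subset S$, with the following properties. Put $\phi=q_*p_*^{-1}$.
\begin{enumerate}
\item[(a)] The runs are exactly the images in $F$ of the chains of curves in $Y$.
\item[(b)] Every finite chain is given by an orbit of $\phi$.
\item[(c)] If $\ell,\ell'$ are lines in $S$ which do not cross $\alpha$, and $q(\ell)=p(\ell')$, then $\ell$ and $\ell'$ lie in $Y$.
\item[(d)] For every chain, the numbers $w_j=i(\gamma_j,\alpha)$ satisfy $w_{j-1}+w_{j+1}\geq4w_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the coverings.} Let $W$ be a mirror copy of $N(R)$ with at least one handle added, and let $F=N(R)\cup W$. Choose the number of handles so that $F$ covers the original surface, and fix such a covering. There is a map $F\to R\vee S^1$ which is the identity on $R$ and sends a loop in $W$ once around $S^1$.

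Let $d$ be at least the number of vertices of $U$ and of $V$. Regard the vertices of $U$ as a subset of $\{1,\dots,d\}$. Each letter defines a partial injection, which we extend to a permutation. By (S2) and the definition of $\omega$, the partial injection of $\overline0$ has no cycle, so we can extend it to a $d$-cycle. Assign a $d$-cycle to $S^1$ as well. We get a covering $p:S\to F$ of degree $d$, with $U\subset p^{-1}(R)$. The preimage of $W$ is connected, hence so is $S\setminus U$. Let $Y=N(U)$, and let $Z$ be the closure of its complement. Then $Z$ is connected of positive genus.

In the same way, with no condition on $\overline0$, we get a covering $S'\to F$ of degree $d$ containing $N(V)$ with connected complement. The two complements have the same Euler characteristic and the same number of boundary curves. So $N(U)\to N(V)$ extends to a homeomorphism $S\to S'$. Let $q$ be the composite $S\to S'\to F$. Since $R$ is a retract of $F$, loops in $R$ which are freely homotopic in $F$ are freely homotopic in $R$. This proves (a).

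As base point take the vertex in (S1), in the down component of its rule. Let $A=p_*\pi_1(S)$ and $K=\langle\overline0,\overline1\rangle$. By (S1), $\phi^{-1}$ is defined on $K$, and $\phi^{-1}(K)\subset K\cap A$. Since $\overline0$ acts as a $d$-cycle, $\pi_1(F)=AK$.

Suppose an orbit $g_0,\dots,g_m\in A$ represents $\gamma_0,\dots,\gamma_m$, and $\gamma_{m+1}$ continues the chain. Since $\pi_1(F)=AK$, there is $k\in K$ such that $k\phi(g_m)k^{-1}$ lies in $A$ and represents $\gamma_{m+1}$. Conjugate each $g_j$ by $\phi^{j-m-1}(k)\in A$. The new orbit represents the longer chain, and (b) follows by induction.

From now on we only compose $q$ with homeomorphisms supported in $Z$. The proofs of (a) and (b) remain valid.

\emph{Step 2: the multicurve.} Let $\delta$ be a nonperipheral simple closed curve in $W$. No nontrivial power of $\delta$ is conjugate into $\pi_1(R)$. On the other hand, every finite index subgroup of $p_*\pi_1(Z)$ or of $q_*\pi_1(Z)$ is noncyclic and contains a conjugate of a nontrivial power of $\delta$.

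So Lemma \ref{generic} applies to $p$, with the subgroups $\langle\delta\rangle$ and $q_*\pi_1(Y_i)$, where $Y_i$ runs over the components of $Y$. Let $\alpha$ be the resulting multicurve. Let $Q$ be a component of $S\setminus\alpha$. No nontrivial power of $\delta$ is conjugate into $p_*\pi_1(Q)$, for the corresponding line of $S$ would lie in $Y$. Hence Lemma \ref{generic} applies to $q$ and $\alpha$, with the subgroups $p_*\pi_1(Q)$. Replace $q$ by $q\psi^k$, where $k$ is given by the lemma.

Let $\ell,\ell'$ be as in (c). The line $p(\ell')$ is carried by some $p_*\pi_1(Q)$, so $\ell$ lies in $Y$ by the second choice. Then $q(\ell)$ is carried by some $q_*\pi_1(Y_i)$, so $\ell'$ lies in $Y$ by the first choice. This proves (c).

The two exponents of $\psi$ can be found by a search, because (c) has a finite certificate. Pull $\alpha$ back by the two projections of the closed surface $\{(x,x')\in S\times S:q(x)=p(x')\}$, and remove bigons between the two preimages. The lines crossing neither preimage are those carried by the fundamental groups of the complementary components. Thus (c) holds exactly when both projections of each of these finitely many groups are conjugate into groups $\pi_1(Y_i)$. If this is so, conjugating elements are found by enumeration.

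\emph{Step 3: twisting.} Let $\phi_0$ be the virtual automorphism constructed so far. Put $A'=A\cap\phi_0(A)\cap\phi_0^{-1}(A)$, and let $\Sigma\to S$ be the corresponding covering, of degree $e$. The homomorphisms $\phi_0^{-1},\mathrm{id},\phi_0$ from $A'$ to $A$ are induced by coverings $\Sigma\to S$. Let $\beta^-,\widetilde\alpha,\beta^+$ be the respective preimages of $\alpha$. No component of $\alpha$ lies in $Y$, so by (c) every component of $\widetilde\alpha$ crosses both $\beta^-$ and $\beta^+$.

Let $T$ be the product of the Dehn twists about the components of $\alpha$, raised to the power $e!\,(i(\beta^-,\beta^+)+15)$. It lifts to a multitwist $\widetilde T$ about $\widetilde\alpha$, with all exponents at least $i(\beta^-,\beta^+)+15$. Replace $q$ by $qT$. Since $T$ fixes every line which does not cross $\alpha$, (c) still holds.

By (b), after passing to powers, three consecutive curves of a chain are represented by $\phi^{-1}(g),g,\phi(g)$ with $g\in A'$. As $T$ preserves $\alpha$, their intersection numbers with $\alpha$ are $i(g,\beta^-)$, $i(g,\widetilde\alpha)$ and $i(\widetilde Tg,\beta^+)$. Now (d) follows from Lemma \ref{twist}.
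\end{proof}

\begin{proposition}\label{criterion}
Let $\phi$ be given by Proposition \ref{realize}.
\begin{enumerate}
\item[(1)] $\phi$ is toroidal if and only if the system has a periodic run.
\item[(2)] If every sufficiently long run consists only of up steps or only of down steps, then $\phi$ is hyperbolic.
\item[(3)] If there are arbitrarily long runs of up steps followed by a bridge step, then $\phi$ is not hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $g\neq1$ is conjugate to $\phi^n(g)$ in $\pi_1(F)$, we get a periodic chain. Applying (d) where $w_j$ is greatest shows that all $w_j$ vanish. By (c) and (a) the chain gives a periodic run.

Conversely, suppose there is a run of period $n$. Let $\pi'$ be a normal subgroup of finite index $k$ in $\pi_1(F)$. By (a) and (b), after passing to a power, there is $g\in\pi'\setminus\{1\}$ such that $g,\phi^n(g),\dots,\phi^{kn}(g)$ are conjugate in $\pi_1(F)$. Two of them are conjugate in $\pi'$. So $\phi$ is toroidal.

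(2) Write $w_j(g)=i(\phi^j(g),\alpha)$. There is $C\geq1$ such that $C^{-1}a_j\leq a_{j+1}\leq Ca_j$ and $w_j\leq Ca_j$. We claim that for some $n_1$ and all nontrivial $g\in A_{n_1}$,
\begin{equation}\label{nomax}
\max_{|j|\leq n_1}a_j(g)>2a_0(g).
\end{equation}
If not, there are nontrivial $g_k\in A_k$ with $a_j(g_k)\leq2a_0(g_k)$ for $|j|\leq k$. By (d), $w_j\leq\frac12\max\{w_{j-1},w_{j+1}\}$. Hence
\begin{equation}\label{small}
w_j(g_k)\leq2^{|j|-k}\cdot2Ca_0(g_k)\qquad(|j|\leq k).
\end{equation}

Fix a large $m$. Let $\Sigma$ be the cover of $F$ with group $A_m$, and let $f_j:\Sigma\to S$ be a covering inducing $\phi^j$, for $|j|\leq m$. Each $a_j$ is the length function of a hyperbolic metric on $\Sigma$. By Fact 3, a subsequence of the currents $g_k/a_0(g_k)$ on $\Sigma$ converges to a current $\mu$, with $a_0(\mu)=1$ and $a_{\pm m}(\mu)\leq2$. By (\ref{small}), no line $\ell$ in the support of $\mu$ crosses any $f_j^{-1}(\alpha)$. Since $qf_j(\ell)=pf_{j+1}(\ell)$, (c) shows that every $f_j(\ell)$ lies in $Y$.

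Fix a metric on $\Sigma$, and give all the subsurfaces $f_j^{-1}(Y)$ geodesic boundary. Their intersection is compact and locally convex, and it contains the support of $\mu$. Decompose $\mu$ into ergodic components, and close up long recurrent segments of typical lines by short arcs in this intersection. This expresses $\mu$ as a limit of positive combinations of closed curves $g$ for which every $f_j(g)$ is homotopic into $Y$.

By (a), such a curve gives a run of $2m+1$ steps. These are all up or all down when $m$ is large. Hyperbolic length and cyclic word length are comparable on $\pi_1(R)$, so
\[
a_m(g)+a_{-m}(g)\geq c\,2^m a_0(g),
\]
with $c>0$ independent of $m$. This linear inequality passes to $\mu$ and gives $4\geq c\,2^m$, which is false for large $m$. So (\ref{nomax}) holds.

Now take $n>n_1$ and a nontrivial $g\in A_{n+n_1}$. Start with $j_0=0$, and use (\ref{nomax}) to choose $j_{t+1}$ within $n_1$ of $j_t$ with $a_{j_{t+1}}>2a_{j_t}$. The indices are distinct, so they eventually leave $[-n,n]$. The last one before this happens satisfies $|j_t|>n-n_1$, so $t\geq n/n_1-1$. Thus
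\[
\max\{a_n,a_{-n}\}\geq C^{-n_1}2^{n/n_1-1}a_0,
\]
which is at least $2a_0$ for large $n$.

(3) After the bridge step, undo the up steps by the corresponding down steps. In the resulting run, the cyclic word is longest at the bridge. By (a) and (b), there is a constant $C'$ such that, for every $n$, some $g\neq1$ satisfies $a_{\pm n}(g)\leq C'a_0(g)$. By (\ref{iterate}), $\phi$ is not hyperbolic.
\end{proof}

\subsection{A system with a clock}

Fix a program, and choose
\[
L=11+n_0+\max_{r\in D}(s_r+t_r),\qquad m=L^2.
\]
We shall use the following automata.

\begin{itemize}
\item $B_r$, for $0\leq r<P$, has vertex set $\{*\}\sqcup\Z/P$. It has an edge $*\to0$ labelled $\lb$, edges $i\to i+1$ labelled $\la$, and an edge $r\to*$ labelled $\rb$. The letters $0,1,\lc,\lz$ label loops at every vertex.
\item $C$ has vertex set $\Z/m$. It has edges $i\to i+1$ labelled $\lc$, and one edge $m-1\to0$ labelled $\lz$. The other letters label loops at every vertex.
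\item $C^\circ$ is $C$ with the edge $m-1\to0$ labelled $\lc$ removed.
\item $J$ has vertex set $\Z/L$. It has an edge $0\to1$ labelled $\lb$. For $i\neq0$, it has an edge $i\to i+1$ for each of the other letters.
\end{itemize}

Products of automata are fiber products over $R$.

For $r\in D$, the \emph{work rule} $W_r$ has automaton $B_r\times C$. Its outputs are as follows.
\begin{itemize}
\item The letter $\lb$ outputs $\lb$, and the letter $\rb$ outputs $\la^{t_r}\rb$.
\item The letter $\la$ outputs $\la^{s_r}$ if it takes $B_r$ from $P-1$ to $0$.
\item A letter $\lc$ or $\lz$ outputs itself if it takes $C$ from $m-1$ to $0$.
\item All other outputs are empty.
\end{itemize}
The \emph{restart rule} has automaton $C^\circ$. The letter $\lb$ outputs $\lz\lb\la^{n_0}\rb$, and every other letter outputs $\lc\lb\la^{n_0}\rb$.

Let $\mathcal S_1$ be the system with these rules, the single bridge $J\times C^\circ$, and no returns. In all these automata every vertex has an outgoing edge, and every component has a vertex with two. So the components have negative Euler characteristic. Condition (S1) holds for any work rule.

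A \emph{block} is a positive subword which begins with $\lb$, ends with $\rb$, and has no other bracket. Its \emph{value} is the number of letters $\la$ in it. The \emph{clock word} of a positive word is its subsequence of letters $\lc,\lz$. A letter has \emph{spacing} $k$ in a cyclic or bi-infinite word if it occurs in exactly every $k$-th position. The following properties are immediate from the definitions.

\begin{enumerate}
\item[(R1)] If $B_r$ reads a block of value $n$, then $n\equiv r\pmod P$. The rule $W_r$ turns it into a block of value $f(n)$.
\item[(R2)] After a restart, $\lb$ has spacing $L$. A work rule creates and deletes no letter $\lb$, and multiplies the distances between these letters by $L$.
\item[(R3)] After a restart, the clock word has one letter for each input letter, with $\lz$ corresponding to $\lb$. A work rule keeps every $m$-th letter of the clock word, and the letters it deletes must all be $\lc$. If $C^\circ$ reads a word whose clock word is bi-infinite, then $\lz$ has spacing $m$ in that clock word.
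\end{enumerate}

A \emph{phase of length $t$} is a restart followed by $t-1$ work rules.

\begin{lemma}\label{clock}
The system $\mathcal S_1$ has arbitrarily long runs of up steps followed by a bridge step if and only if the program does not halt.
\end{lemma}

\begin{proof}
Suppose the program does not halt. Let $u$ be a positive cyclic word, read along a loop of $C^\circ$, in which $\lb$ has spacing $L^{2t}=m^t$. Apply a restart. All blocks now have value $n_0$, and $\lz$ has spacing $m^t$ in the clock word. We can then apply the work rules given by the residues of $n_0,f(n_0),\dots,f^{t-2}(n_0)$. Each time we use the loop which is at $*$ between blocks, and at $0\in\Z/m$ after each $\lz$.

At the end of this phase, $\lz$ has spacing $m$ in the clock word, so the word is again read along a loop of $C^\circ$. The letter $\lb$ has spacing $L^t$.

Start with $t=2^k$ and $u=\lb\,0^{m^t-1}$, and apply phases of lengths $2^k,2^{k-1},\dots,1$. The last word is read by $C^\circ$, and $\lb$ has spacing $L$ in it. So it is read by the bridge.

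Conversely, suppose there are arbitrarily long runs of the stated kind. Inverting all the words of a run if necessary, assume that its first word contains a positive letter. An up step turns a positive subword of length $k$ into one of length at least $Lk-6\geq2k$. So the descendants of this letter form longer and longer positive words. Mark the middle letter of the last of these, together with its ancestors, and pass to a diagonal subsequence. We obtain bi-infinite positive words
\[
\dots,\ u_2,\ u_1,\ u_0
\]
such that $u_0$ is read by the bridge, and each $u_j$ is obtained by applying $\omega$ to a path in some rule which reads $u_{j+1}$.

We claim that if $\lb$ has spacing $L^t$ in $u_j$, where $t\geq1$, then the steps from $u_{j+t}$ to $u_j$ form a phase. If the step producing $u_j$ is a restart, then $t=1$ by (R2). If it is a work rule, then $\lb$ has spacing $L^{t-1}$ in $u_{j+1}$. Here $t>1$, because $u_{j+1}$ is itself produced by a rule and so contains the letter $1$. The claim follows by induction on $t$.

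Suppose in addition that $u_j$ is read by $C^\circ$. By (R3), the clock word is bi-infinite throughout the phase, and $\lz$ has spacing $m$ in it at the end. The $t-1$ work rules delete only letters $\lc$, so $\lz$ has spacing $m^t$ just after the restart. Hence $\lb$ has spacing $L^{2t}$ in $u_{j+t}$. Moreover $u_{j+t}$ is read by $C^\circ$, being the input of a restart.

The word $u_0$ satisfies these hypotheses with $t=1$. So, going backwards, the sequence consists of phases of lengths $1,2,4,\dots$. Each phase begins by creating blocks of value $n_0$. By (R1), a phase of length $t$ shows that $n_0,\dots,f^{t-2}(n_0)$ have residues in $D$. Therefore the program does not halt.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Convert $M$ into a program, form the system $\mathcal S_1$, and let $\phi$ be given by Proposition \ref{realize}.

Up steps take words in $E$ to words in $E$, bridge steps take them to words in $\overline E$, and down steps stay in $\overline E$. There are no returns. So a run consists of up steps, or of down steps, or of some up steps followed by one bridge step and some down steps. Up steps increase length and down steps decrease it, so no run is periodic. By Proposition \ref{criterion}(1), $\phi$ is atoroidal.

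If $M$ does not halt, then $\phi$ is not hyperbolic, by Lemma \ref{clock} and Proposition \ref{criterion}(3).

If $M$ halts, Lemma \ref{clock} bounds the number of up steps before a bridge step. Reversing a run and exchanging $E$ with $\overline E$ gives a run, so the number of down steps after a bridge step has the same bound. Thus sufficiently long runs contain no bridge step, and $\phi$ is hyperbolic by Proposition \ref{criterion}(2).
\end{proof}

\section{Applications}

Applying Theorem \ref{main} to a machine which does not halt, we see that Thurston's dichotomy fails.

\begin{corollary}
Every closed oriented hyperbolic surface group has an atoroidal virtual automorphism which is not hyperbolic.
\end{corollary}

Next we give a geometric form of Theorem \ref{main}. Extend $\phi$ and $\phi^{-1}$ to quasi-isometries $\Phi,\Psi:\pi\to\pi$. Take a copy $\pi\times\{j\}$ of a Cayley graph for each $j\in\Z$, and join $(x,j)$ by edges to $(\Phi(x),j+1)$ and $(\Psi(x),j-1)$. Call the resulting graph $X_\phi$. If $\phi$ is an automorphism, $X_\phi$ is quasi-isometric to the universal cover of its mapping torus.

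\begin{corollary}
There is no algorithm which decides whether $X_\phi$ is Gromov hyperbolic.
\end{corollary}

\begin{proof}
It is enough to show that $X_\phi$ is Gromov hyperbolic exactly when $\phi$ is hyperbolic. The graph $X_\phi$ is a metric graph bundle over a line, whose fibers are copies of a Cayley graph of $\pi$. By \cite[Theorem 4.3, Proposition 5.8]{MS}, it is Gromov hyperbolic if and only if it flares. This means that for each $k$ there are $\lambda>1$ and $n$ such that two $k$-quasi-isometric sections over an interval of length $2n$, sufficiently far apart in the middle fiber, are at least $\lambda$ times as far apart in one of the end fibers.

Over an interval of fixed length, such a section stays a bounded distance from the $\phi$-orbit of an element of $A_n$. So flaring is equivalent to the existence of $\lambda>1$ and $n$ such that
\begin{equation}\label{word}
\max\{|\phi^n(g)|,|\phi^{-n}(g)|\}\geq\lambda|g|
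\end{equation}
for all sufficiently long $g\in A_n$, where $|\cdot|$ is word length.

Applying (\ref{word}) to powers of $g$ gives the same inequality for stable word length. This is comparable to $\|\cdot\|$, so $\phi$ is hyperbolic by (\ref{iterate}).

Conversely, let $\phi$ be hyperbolic. There is $c>0$ with $\|x\|\leq|x|/c$ for all $x$, and with the following property. For each $n$, every $g\in A_n$ can be multiplied by an element $h$ of a fixed finite subset of $A_n$ so that the axis of $gh$ passes a bounded distance from the base point, and then $\|gh\|\geq c|g|-O(1)$. By (\ref{iterate}), choose $n$ with $\max\{a_n,a_{-n}\}\geq3c^{-2}a_0$. Applied to $gh$, this gives $\max|\phi^{\pm n}(g)|\geq3|g|-O(1)$, which implies (\ref{word}).
\end{proof}

\section{Examples whose periodic classes cannot be detected}

In this section we change the system, so that a halting computation closes up into a periodic run.

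\begin{proof}[Proof of Theorem \ref{second}]
Convert $M$ into a program. Let $\mathcal S_2$ be the following system. Its rules are the work rules $W_r$ with $r\in D$, and its bridges are the automata $B_r$ with $r\notin D$. It has one return, the wedge of two directed circles labelled
\[
0\,\lb\la^{n_0}\rb\,0\qquad\text{and}\qquad1\,\lb\la^{n_0}\rb\,1 .
\]
Conditions (S1) and (S2) hold. Let $\phi$ be given by Proposition \ref{realize}. By Proposition \ref{criterion}(1), we must show that $\mathcal S_2$ has a periodic run exactly when the program halts.

Suppose $f^h(n_0)$ has residue $r\notin D$. Start with the cyclic word $0\,\lb\la^{n_0}\rb\,0$ and apply $h$ work rules. The resulting word has a single block, of value $f^h(n_0)$, so the bridge $B_r$ applies. Undo the work rules by $h$ down steps, and apply the return. This brings us back to the first word.

Conversely, suppose there is a periodic run. It cannot consist only of up steps or only of down steps, so it contains a return step. The word produced by that step contains $\lb\la^{n_0}\rb$ or its inverse. After inverting the run, we may assume the former. The return is followed by some number $h\geq0$ of work rules, and then by a bridge $B_r$. By (R1), the block has value $f^h(n_0)$ at that moment, and this value is congruent to $r\notin D$. So the program halts.
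\end{proof}

\end{document}
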